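\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\uw{\underline w}
\newcommand\uu{\underline u}

\title{Adaptive Majority Problems:\\ Sparse Query Graphs\\ and Computational Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph $G$ have a hidden red--blue coloring, and querying an edge tells us whether its ends have the same color. Let $m(G)$ be the number of adaptive queries needed in the worst case to find a vertex of the majority color or to establish a tie. Let $m(\uw)$ be the corresponding number for balls with weights $\uw$, any two of which may be compared. By a theorem of Saks and Werman, $m(G)\ge m(K_n)=n-b(n)$, where $b(n)$ is the sum of the binary digits of $n$. Dam\'asdi et al.\ asked whether a graph with $O(n)$ edges can attain this bound, and how hard it is to compute $m(\uw)$ and $m(G)$.

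We show that $O(n)$ edges suffice for every $n$. For even $n$ we determine the whole trade-off between edges and queries up to an additive constant: among connected graphs with fewer than $n-1+2^r$ edges, the least value of $m(G)$ is $n-b_r(n)+O(1)$, where $b_r(n)$ is the sum of the $r$ leading binary digits of $n$. We also prove that computing $m(\uw)$ is PSPACE-complete, and that it is NP-hard to decide whether $m(G)=n-b(n)$.
\end{abstract}

\section{Introduction}

Each of $n$ balls is colored red or blue, and the coloring is hidden from us. A \emph{majority ball} is one whose color is shared by more than half of the balls. The \emph{majority problem} asks for such a ball, or for a proof that the two color classes have equal size. A query is a pair of balls, and an \emph{adversary} answers SAME or DIFF according to whether their colors agree. We consider deterministic adaptive algorithms and count queries in the worst case. Saks and Werman \cite{SW} proved that exactly $n-b(n)$ queries are needed, where $b(n)$ is the sum of the binary digits of $n$; for shorter proofs see \cite{ARS,HKM,W}. The problem has also been studied with more colors \cite{A,ADM,FS}, with larger queries \cite{EH}, with weights \cite{GKPP} and for randomized algorithms \cite{DP,GSU,QSW}.

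Dam\'asdi et al.\ \cite{D} considered the version in which the balls are the vertices of a graph $G$ and only edges may be queried. We write $m(G)$ for the number of queries needed, so $n-b(n)\le m(G)\le n-1$ for a connected graph on $n$ vertices. They proved that trees are close to the upper end of this range: $m(T)=n-1$ if $n$ is even, and $m(T)\ge n-65$ if $n$ is odd. They also constructed graphs with $n(1+b(n))$ edges, which can be of order $n\log n$, that attain the lower end. Their paper asks whether $O(n)$ edges are enough for this. It also asks for the complexity of computing $m(G)$ and its analogue $m(\uw)$ for weighted balls, which is defined in the next section. We know of no later progress on these questions.

Let $b_r(n)$ be the sum of the $r$ leading binary digits of $n$, so $b_r(n)=b(n)$ if $n<2^r$. Our first two theorems show that each doubling of the number of edges outside a spanning tree makes one more digit of $n$ count.

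\begin{theorem}\label{upper}
There is a constant $C$ such that for all $n,r\ge1$ there is a connected graph $G$ with $n$ vertices and at most $n-1+C2^r$ edges that satisfies $m(G)\le n-b_r(n)$. Moreover, for every $n$ there is a graph with $n$ vertices and at most $34n+O(\log^4n)$ edges that satisfies $m(G)=n-b(n)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $n$ be even and $r\ge0$. If $G$ is a connected graph with $n$ vertices and fewer than $n-1+2^r$ edges, then $m(G)\ge n-b_r(n)-6$.
\end{theorem}

Since $b_{r+1}(n)\le b_r(n)+1$, it follows that for even $n$ the least value of $m(G)$ over the graphs in Theorem \ref{lower} is $n-b_r(n)+O(1)$. Taking $n=2^d-2$ and $r=d-8$, we see that $m(G)=n-b(n)$ can require more than $(1+1/256)n-1$ edges. Thus the bound $O(n)$ cannot be improved to $n+o(n)$.

Our other two theorems concern complexity.

\begin{theorem}\label{pspace}
Given a vector $\uw$ of weights written in binary and an integer $q$, it is PSPACE-complete to decide whether $m(\uw)\le q$.
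\end{theorem}

\begin{theorem}\label{np}
Given a connected graph $G$ on $n$ vertices, it is NP-hard to decide whether $m(G)=n-b(n)$.
\end{theorem}

Loff and Milovanov \cite{LM} proved that computing the decision tree depth of a function given by a circuit is PSPACE-hard. In Theorem \ref{pspace} the function is a single weighted majority, and the main difficulty is that any two balls may be compared, including those that encode the gates of a circuit. This freedom is substantial: Gerbner, Katona, P\'alv\"olgyi and Patk\'os \cite{GKPP} showed that $k$ balls of positive weight need $k-1$ queries if and only if they can be split into two parts of equal weight in an odd number of ways. So deciding whether all $k-1$ queries are needed is only a counting problem.

We do not prove Theorem \ref{lower} for odd $n$, and for graphs a gap remains between NP-hardness and membership in PSPACE. Section \ref{sec:weighted} contains some tools and the proof of Theorem \ref{pspace}. The theorems on graphs are proved in Section \ref{sec:graphs}.

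\section{Weighted majority problems}\label{sec:weighted}

Suppose that $k$ balls have non-negative integer weights $\uw=(w_1,\dots,w_k)$, and that we look for a ball whose color class has more than half of the total weight. The number of queries needed is denoted by $m(\uw)$. We write a coloring as a vector $x\in\{\pm1\}^k$. A set of balls is \emph{balanced} if $\sum w_ix_i=0$ over this set, and the coloring is balanced if the set of all balls is.

The queries asked so far form a graph, whose connected components we simply call \emph{components}. The colorings consistent with the answers arise from any one of them by \emph{flipping} some components, that is, by reversing all colors in them. Hence the \emph{weight} $|\sum w_ix_i|$ of a component is known. A query between components of weights $a$ and $a'$ merges them into one of weight $a+a'$ or $|a-a'|$, and we say that the adversary \emph{adds} or \emph{subtracts}. We may assume that no query is asked inside a component, so an algorithm that stops with $c$ components has asked $k-c$ queries. It can stop if and only if all components are balanced, or one component is heavier than all the others together. All of this applies to graphs too, with unit weights.

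Let $\mu(j)$ be the exponent of $2$ in $j$, with $\mu(0)=\infty$. The next lemma is the divisibility argument of Rivest and Vuillemin \cite{RV}, which was applied to majority problems in \cite{HKM,GKPP}.

\begin{lemma}\label{count}
Let $\mathcal F$ be a non-empty family of balanced colorings consistent with the answers so far. The adversary can continue so that the number $f$ of consistent members of $\mathcal F$ always satisfies $\mu(f)\le\mu(|\mathcal F|)$. All components are then balanced when the algorithm stops.
\end{lemma}

\begin{proof}
A query splits the consistent members into two parts, and $\mu(f'+f'')\ge\min\{\mu(f'),\mu(f'')\}$. In particular, a balanced coloring remains consistent, so no component is heavier than all the others together.
\end{proof}

The following two lemmas are needed only for Theorem \ref{np}. A non-empty vector $\uw$ has an even number $p$ of balanced colorings, and we put $\Lambda(\uw)=p/2\bmod2$.

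\begin{lemma}\label{parity}
\textbf{(i)} We have $\Lambda(a,a',\uu)=\Lambda(a+a',\uu)+\Lambda(|a-a'|,\uu)$. If $\uu$ is non-empty, then $\Lambda(a,a,\uu)=\Lambda(2a,\uu)$.

\textbf{(ii)} Let $c\ge1$. If all entries of $(a,\uu)$ are divisible by $2c$ and $\Lambda(a,\uu)=1$, then $\Lambda(a+c,c,\uu)=1$.
\end{lemma}

\begin{proof}
For \textbf{(i)}, split the colorings according to whether the first two balls agree, and note that $\Lambda(0,\uu)=0$ for non-empty $\uu$. For \textbf{(ii)}, we have $\Lambda(a+c,c,\uu)=\Lambda(a+2c,\uu)+\Lambda(a,\uu)$. A vector of multiples of $2c$ has a balanced coloring only if its sum is divisible by $4c$. This holds for $(a,\uu)$, so it fails for $(a+2c,\uu)$.
\end{proof}

The last case of the next lemma uses a trick from the proof of \cite[Corollary 2.4]{D}.

\begin{lemma}\label{two}
Let $\Lambda(\uw)=1$ and $a>0$. Starting from $\uw$, $(0,\uw)$ or $(a,a,\uw)$, the adversary can keep a balanced coloring consistent and force the algorithm to stop with at most two components.
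\end{lemma}

\begin{proof}
Let $c$ be the final number of components. In the first two cases apply Lemma \ref{count} to all balanced colorings. Their number is not divisible by $8$, and $2^c$ of them are consistent at the end.

In the third case, the adversary keeps $\Lambda=1$ for the other balls until one of the first two balls is queried. If these two are compared with each other, he subtracts, and we are in the second case. Otherwise he answers SAME, and applies Lemma \ref{count} to the consistent balanced colorings in which the first two balls have different colors. These correspond bijectively to the consistent balanced colorings of the other balls, so their number is $2\bmod4$. At the end $2^c$ or $2^{c-1}$ of them are consistent, hence $c\le2$.
\end{proof}

\subsection{An inspection game}

We prove Theorem \ref{pspace} through an auxiliary game. There are variables $z_1,\dots,z_s$. Each has a finite domain, and three functions on this domain called its \emph{views}. A non-empty set $\Xi$ of assignments is given as the solution set of a system of linear equations, with integer coefficients, in the indicators $[z_j=z]$. In each move Seeker \emph{inspects} a variable that she has not inspected before, choosing one of its views. Hider announces the value of that view, keeping some element of $\Xi$ consistent with all his answers. Seeker wins if eventually only one element of $\Xi$ is consistent.

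We use two kinds of variables. A \emph{bit} has domain $\{0,1\}$ and constant views. A \emph{round} has values $(x,y,\gamma)\in\Z_3\times\Z_3\times\{0,1\}$. Its views are indexed by $c\in\Z_3$. View $c$ always reveals $x$ and $y$, and it reveals $\gamma$ exactly when $x\ne c$.

\begin{lemma}\label{game}
It is PSPACE-hard to decide whether Seeker wins, even if every variable is a bit or a round.
\end{lemma}

\begin{proof}
We reduce from the truth of a quantified Boolean formula $\exists X_1\forall Y_1\dots\exists X_\ell\forall Y_\ell\,\varphi$, which is PSPACE-complete \cite{SM}. Take rounds $(x_i,y_i,\gamma_i)$ for $1\le i\le\ell$, and put $y_0=0$. Let $X_i$ be true if and only if $x_i=y_{i-1}+1$, and let $Y_i$ be true if and only if $y_i=0$. Call $(x,y)$ \emph{good} if $\varphi$ holds and $x_i\ne y_{i-1}$ for all $i$. We require that all the $\gamma_i$ have a common value $\gamma$, and that $\gamma=0$ if $(x,y)$ is good.

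This condition is checked by a polynomial size circuit of NAND gates whose inputs are the indicators. For a gate with inputs $u,u'$, introduce bits $g,g'$ and the equation $u+u'+2g-g'=2$. It has a unique solution, in which $g$ is the value of the gate. Finally, require the output to be $1$. This defines $\Xi$, and the bits are determined by the rounds.

If the formula is true, Seeker inspects the rounds in order. In round $i$ she chooses view $y_{i-1}+1$ or $y_{i-1}+2$, according to the value of $X_i$ in a winning strategy. She learns $x$ and $y$ in any case. If some $x_i$ differs from the chosen view, she also learns $\gamma$. Otherwise $(x,y)$ is good, and $\gamma=0$.

Suppose that the formula is false. We may assume that Seeker inspects all rounds. Hider always lets $x_i$ be the chosen view, so $\gamma$ is never revealed. If round $i+1$ was inspected before round $i$, he sets $y_i=x_{i+1}$. Otherwise, as long as the rounds come in order, he chooses $y_i$ by a winning strategy of the universal player, and in the remaining cases he chooses it arbitrarily. In the end $(x,y)$ is not good, so both values of $\gamma$ are consistent.
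\end{proof}

\subsection{Registers}

A variable will be represented by a constant number of balls. They are designed so that one view can be learned for free, while every other informative query costs the algorithm a component.

Let $Z$ be a domain, with views $\pi_\lambda$ indexed by the three non-zero linear forms $\lambda$ on $\F_2^2$. Consider the set of \emph{points}
\[
\Omega=Z\times\{0,1\}^h\times\F_2^2 .
\]
We call $z$ the \emph{value} and $t$ the \emph{tag} of the point $(z,t,\alpha)$. The four points with given $z$ and $t$ form a \emph{cell} over $z$. For $\varepsilon\in\F_2$, the two points of this cell with $\lambda(\alpha)=\varepsilon$ form a \emph{$(\lambda,\varepsilon)$-pair} over $z$. By a \emph{form} we mean one of the four functions on $\Omega$ that are linear functions of $\alpha$.

\begin{lemma}\label{register}
If $h$ is large enough, there is a vector space $V$ of functions $\Omega\to\F_2$ that contains the forms and has the following properties.

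\textbf{(i)} On every set of two or four points, some $f\in V$ has sum $1$.

\textbf{(ii)} Fix $\lambda$ and $\varepsilon$. For every value $\rho$ of $\pi_\lambda$, some $f\in V$ equals $[\pi_\lambda(z)=\rho]$ on all $(\lambda,\varepsilon)$-pairs. For every $z\in Z$ and $l\le h$, some $f\in V$ equals the $l$th bit of the tag on all $(\lambda,\varepsilon)$-pairs over $z$.

\textbf{(iii)} If $f\in V$ is not a form, then over every $z\in Z$ there is a cell on which $f$ has sum $1$.

\textbf{(iv)} Let $Z'\subseteq Z$ have at least two elements, and let $\pi_\lambda$ be constant on $Z'$. If $f\in V$ is constant on each $(\lambda,\varepsilon)$-pair over $Z'$, then it is constant on the union of these pairs.
\end{lemma}

\begin{proof}
Let $V$ be generated by the forms, by one function for each requirement in \textbf{(ii)}, and by $5h$ further functions. Choose all values that are not prescribed independently and uniformly at random. There are $O(2^{4h})$ sets in \textbf{(i)}, and each fails with probability at most $2^{-5h}$.

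There are $2^{O(h)}$ linear combinations of the generators. A generator other than a form has a random value in every cell. So for a combination involving it, and for fixed $z$, the sums on the $2^h$ cells over $z$ are independent and uniform. They all vanish with probability $2^{-2^h}$, and a union bound gives \textbf{(iii)}.

For \textbf{(iv)}, fix $\lambda$, $\varepsilon$ and $Z'$. Call a generator \emph{tame} if it is a form, or one of the functions of the first type in \textbf{(ii)} for this $\lambda$ and $\varepsilon$. Since $|Z'|\ge2$, for any other generator there is a $z\in Z'$ such that the generator has a random value in every $(\lambda,\varepsilon)$-pair over $z$. A combination involving it is constant on each of these pairs with probability $2^{-2^h}$. By a union bound, with high probability only combinations of tame generators satisfy the hypothesis of \textbf{(iv)}. On the union of the pairs, such a combination is a form plus a constant. A form that is constant on a $(\lambda,\varepsilon)$-pair is $0$ or $\lambda$, so it is constant on the union.
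\end{proof}

We fix one $h$, and one such space for each of three cases: a bit, a round, and a round whose views are replaced by constant ones. These are finite objects, independent of the input.

\begin{proof}[Proof of Theorem \ref{pspace}]
The value $m(\uw)$ is given by a minimax recursion of depth at most $k$, so it can be computed in polynomial space.

For hardness, take an instance of the game in Lemma \ref{game}. Give each variable two \emph{registers}. The \emph{first} uses the space for its views, and the \emph{twin} uses the space for the same domain with constant views. Let $R=2s$ be the number of registers. For each register and each non-zero $f$ in its space we take a ball, also denoted by $f$. One more ball $o$ represents the zero function in all registers.

A \emph{configuration} consists of some $\xi\in\Xi$ and a point in each register, such that both points of the $j$th variable have value $\xi_j$ and the two have the same tag. We identify it with the coloring in which the ball $f$ of a register with point $\omega$ has color $\chi_\omega(f)=(-1)^{f(\omega)}$.

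\medskip\noindent\textit{The weights.}
We first describe the configurations by linear equations. Regard the colors in a register as a function $x\colon V\to\{\pm1\}$. Its Fourier coefficients are linear forms in the colors, and we require them to vanish at all characters other than the $\chi_\omega$. Then $x=\sum_\omega c_\omega\chi_\omega$. By Lemma \ref{register}(i), the characters $\chi_\omega$ are distinct, and different unordered pairs of them have different products. Expanding $x^2=1$ therefore gives $c_\omega c_{\omega'}=0$ for $\omega\ne\omega'$. Hence $x=x_o\chi_\omega$ for some $\omega$, and each coefficient $c_{\omega'}$ equals $x_o[\omega'=\omega]$.

It follows that the equality of values and tags in twin registers, and the equations of $\Xi$, are also homogeneous linear equations in the colors. After clearing denominators we have integer equations $\sum_ia_{li}x_i=0$, $l=1,2,\dots$, whose $\pm1$ solutions are the configurations and their negatives. Put $w_i=\sum_lM^la_{li}$, where $M>\max_l\sum_i|a_{li}|$. Then $\sum_iw_ix_i=0$ has the same $\pm1$ solutions. Negative weights are harmless, because a ball of weight $-w$ is a ball of weight $w$ whose color is read in reverse.

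Multiply these weights by $2R+1$, and call the balls \emph{old}. Add $R+1$ \emph{new} balls, $R$ of weight $1$ and one of weight $R$. A set of balls is balanced if and only if its old part and its new part both are. We show that an algorithm can always stop with at least $R+2$ components if and only if Seeker wins. Taking $q=k-R-2$ then proves the theorem.

\medskip\noindent\textit{Suppose that Seeker wins.}
The algorithm first works on the old balls, assuming that they form a configuration up to a global flip. If the answers ever contradict this, it merges all old balls. The resulting component has weight at least $2R+1$, so the algorithm stops with $R+2$ components.

Comparing $f$ with $o$ reveals $f(\omega)$. To inspect a variable with view $\pi_\lambda$, the algorithm reads $\lambda$ in its first register, obtaining some $\varepsilon$. It then reads the functions of the first type in Lemma \ref{register}(ii). In this way it follows Seeker's strategy and learns $\xi$. Next it reads an arbitrary non-zero form in each untouched register. Knowing the values, it can now read the tag in every register with functions of the second type.

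Now the point of each register is known to lie in a certain pair $\{\omega,\omega'\}$, and every function read in the register is constant on this pair. The algorithm joins all balls with $f(\omega)=f(\omega')$ to $o$, and merges the other balls of the register with each other. This gives $R+1$ components. Suppose a configuration is still consistent. Flipping one of the $R$ components not containing $o$ exchanges $\omega$ and $\omega'$ in its register, and yields another configuration. So these components are balanced, and hence so is the component of $o$. The algorithm merges the new balls and stops with $R+2$ components.

\medskip\noindent\textit{Suppose that Hider wins.}
The adversary fixes a balanced coloring of the new balls, and always keeps some configuration consistent. Assume that the algorithm stops with at least $R+2$ components, and let $x$ be a consistent configuration. We claim that
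\begin{itemize}
\item[(a)] no old ball was compared with a new one;
\item[(b)] all consistent configurations have the same $\xi$;
\item[(c)] in every register, the point of $x$ can be replaced by another point of the same cell without changing any answer.
\end{itemize}
All components are balanced. The only non-empty balanced set of new balls is the whole set, so the new balls lie in one component. Call a component \emph{free} if it contains old balls but not $o$. Flipping free components turns $x$ into other configurations. If two free components met the same register, we would obtain four distinct characters $\chi_\omega$ with product $1$, contrary to Lemma \ref{register}(i). So there are at most $R$ free components. Having $R+2$ components thus forces the new balls to form a component of their own, and the free components to correspond bijectively to the registers, each lying within its register. Flipping a free component changes the point of one register only. The other register of the same variable is unchanged, so the point stays in its cell. This proves (a), (b) and (c).

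It remains to give a strategy that violates one of these. If an old ball is compared with a new one, (a) fails, and the adversary answers from then on according to any consistent configuration. A query between balls $f,f'$ of one register \emph{reads} $f+f'$ in that register. A query between different registers reads one function in each, and its answer is determined by the sum of the two values. The adversary handles such readings one at a time.

He simulates the inspection game, in which Hider follows a winning strategy. Let $\Xi'$ be the set of assignments consistent with Hider's answers, so $|\Xi'|\ge2$ throughout. Every register is initially \emph{closed}, and may later be \emph{opened} by restricting its point to $\lambda(\alpha)=0$ for some $\lambda$. As soon as a variable is constant on $\Xi'$, the adversary \emph{settles} it: he fixes its tag and its two points, respecting these restrictions. Let $\mathcal S$ be the set of configurations with $\xi\in\Xi'$ that obey all restrictions and fixed points. He maintains that every function read so far is constant on $\mathcal S$. This is automatic for the zero function and for settled variables. Suppose that $f\ne0$ is read in a register of an unsettled variable, whose possible values form the set $Z'$.

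\emph{Case 1.} The register is closed and $f$ is a form $\lambda$. The adversary opens it with $\lambda$. If it is a first register, he lets Hider answer an inspection with view $\pi_\lambda$.

\emph{Case 2.} The register is closed and $f$ is not a form. By Lemma \ref{register}(iii), some cell over $Z'$ has a point $\omega$ at which $f$ differs from its value at the other three points.

\emph{Case 3.} The register was opened with $\lambda$. If $f$ is constant on each $(\lambda,0)$-pair over $Z'$, then it is constant on $\mathcal S$ by Lemma \ref{register}(iv), and the adversary goes on. Otherwise let $\omega$ be a point of such a pair on which $f$ is not constant.

Whenever a point $\omega$ is chosen in Case 2 or 3, the adversary takes an $x\in\mathcal S$ with this point and answers according to $x$ for the rest of the game. Replacing $\omega$ by another point of its cell changes the value of a function read in this register, namely $f$ or $\lambda$. A query reads at most one function in each register, so some answer changes, and (c) fails. If no point is ever chosen, all of $\mathcal S$ is consistent at the end. As $|\Xi'|\ge2$, (b) fails.
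\end{proof}

\section{Graphs}\label{sec:graphs}

\subsection{Optimal graphs with linearly many edges}

The usual algorithm for $K_n$ keeps comparing two monochromatic components of equal size. In a sparse graph, a DIFF answer may leave a component with no partner nearby. The construction of \cite{D} deals with this by means of $b(n)$ vertices joined to everything. We also use vertices of high degree, but only $O(i+1)$ of them at the $i$th scale. When they run out, we abandon the components that have no partner. By then the adversary has created so many balanced components that we can afford this.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $n$ have $d$ binary digits. We may assume $r\le d$. Put $L=d-r$ and $N=\lfloor n/2^L\rfloor$, so $N<2^r$ and $b(N)=b_r(n)$.

\medskip\noindent\textit{The graph.}
Start with a path on $n$ vertices. Cut it into consecutive \emph{segments} $S_0,\dots,S_{N-1}$ of $2^L$ vertices each, followed by a \emph{remainder} of fewer than $2^L$ vertices. If $(x+1)2^i\le N$, the \emph{node} of level $i$ and index $x\ge0$ is the union of $S_{x2^i},\dots,S_{(x+1)2^i-1}$. Its first vertex is its \emph{leader}. Nodes of the same level with indices $2x$ and $2x+1$ are \emph{siblings}. Put $h_i=4i+12$. A node of level $i$ is \emph{inner} if its index is less than $h_i$, and \emph{outer} otherwise. The leaders of the inner nodes of level $i$ are the \emph{hubs} of level $i$.

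Join every hub of level $i$ to all leaders of level $i$, and join any two hubs. Also join the first vertex $v$ of the path to the last vertex of every segment and to the first vertex of the remainder. As $v$ is a hub of level $0$, it is adjacent to the first vertex of every other segment. Since $\sum_ih_i/2^i=32$, we have added at most $33N+O(r^4)$ edges. We show that $m(G)\le n-b(N)$. The second statement of the theorem is then the case $r=d$.

\medskip\noindent\textit{The algorithm.}
In each segment, merge adjacent intervals of length $1$, then of length $2$, and so on, leaving the segment at the first DIFF answer. If there is such an answer, the segment has \emph{failed}, and it contains exactly one balanced component, which is an interval. Otherwise the segment is monochromatic.

A \emph{block} of level $i$ is a monochromatic component consisting of $2^i$ segments. For $i=0,1,\dots,r-1$, Step $i$ compares blocks of level $i$ in pairs, each comparison giving a block of level $i+1$ or a balanced component. Let $B_i$ be the number of balanced components before Step $i$. We call the step \emph{bad} if $B_i\ge h_i/2$. It has three parts.
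\begin{enumerate}
\item Compare any two outer siblings that are both blocks, using the edge of the path between them. The other outer nodes that are blocks are called \emph{orphans}.
\item If the step is bad, \emph{abandon} all orphans. Otherwise compare each orphan with a different inner node that is a block.
\item Compare the remaining blocks of level $i$ in pairs. At most one is left over.
\end{enumerate}
By induction, every block is a node or contains a hub. So all blocks in the third part contain hubs, and they can be compared.

To see that the second part is possible, note that before Step $i$, a node of level $i$ and index at least $h_i/2$ is a block unless it contains a balanced component. This is clear for $i=0$. For $i>0$, the two halves of the node are outer siblings of index at least $h_{i-1}$, so it follows by induction. Let $y\le B_i$ outer nodes of level $i$ contain a balanced component. The sibling of an orphan is one of these or does not exist, so there are at most $y+1\le B_i+1$ orphans. If there is an orphan, then all inner nodes of level $i$ exist, and at least $h_i/2-(B_i-y)$ of them are blocks. This is at least $y+1$ if the step is not bad.

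\medskip\noindent\textit{The count.}
After the last step, let $B$ be the number of balanced components and $F$ the number of failed segments. Write $N=A+J+D$. Here $A$ counts the segments in the blocks left over, $J$ counts the failed segments and the segments in abandoned orphans, and $D$ counts the segments in balanced components created during the steps. We repeatedly use $b(x+y)\le b(x)+b(y)$.

\begin{claim}\label{surplus}
We have $b(J+D)\le B$, and $b(J'+D)\le B-1$ whenever $0\le J'<J$.
\end{claim}

If no step is bad, then $J=F$ and $D$ is a sum of $B-F$ powers of two, and the claim follows. Otherwise let Step $i$ be the last bad step, and put $Y=B_i\ge2i+6$. Write $D=D'+D''$, where $D'$ comes from the components created before Step $i$. Then $b(D'')\le B-Y$ and $F+D'\le Y2^i$. At most $Y+1$ orphans are abandoned in each Step $j\le i$, so
\[
J+D'<Y2^i+(Y+1)2^{i+1}\le2^{i+2}Y.
\]
For $0\le J'\le J$, the number of binary digits of $J'+D'$ is therefore at most
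\[
i+2+\lceil\log_2Y\rceil\le(Y/2-1)+Y/2=Y-1.
\]
Hence $b(J'+D)\le B-1$, and the claim is proved.

If $A>0$, let $g$ be the highest level at which a block was left over. Suppose first that $A>0$ and $A+J<2^{g+1}$. Then fewer than $2^{g+1+L}$ vertices lie outside the balanced components, even counting the remainder. So this block is heavier than all other components together, and we stop. There are at least $b(A)+B\ge b(A)+b(J+D)\ge b(N)$ components.

Otherwise $A=0$, or $A+J=2^{g+1}+J'$ with $0\le J'<J$. In both cases Claim \ref{surplus} gives $b(N)\le B$. The vertices outside the balanced components lie in blocks left over, in abandoned orphans, in the remainder, and in the parts of failed segments on either side of the balanced interval. Each of these sets is connected and contains $v$ or a neighbor of $v$. So we can merge them all with the component of $v$. At most one component is then unbalanced, and we stop with at least $B\ge b(N)$ components.
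\end{proof}

\subsection{A lower bound for graphs with few cycles}

A graph with few cycles contains a large tree that is only loosely attached to the rest. The adversary can fix the colors of this tree in advance so as to erase the low digits of $n$. The next lemma extends the coloring used for trees of even order in \cite[Proposition 3.1]{D}. A \emph{branch} of a rooted tree consists of a vertex other than the root and all its descendants.

\begin{lemma}\label{branches}
If a rooted tree has $t$ vertices and $0\le j\le t$, then it has a coloring with exactly $j$ red vertices in which no branch is balanced.
\end{lemma}

\begin{proof}
We show by induction that the sum of the colors can be any of $-t,-t+2,\dots,t$. The branch of a child of the root, with $t'$ vertices, can be given any non-zero sum among $-t',-t'+2,\dots,t'$. Raising these sums one at a time, we move their total from $-(t-1)$ to $t-1$ in steps of $2$ or $4$. The root contributes $+1$ or $-1$, which yields every required value.
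\end{proof}

\begin{lemma}\label{piece}
A connected graph with $n$ vertices and $n-1+e$ edges contains an induced tree $T$ with at least $n/(4e+1)$ vertices, at most two of which have neighbors outside $T$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree. Let $M$ consist of the root, the ends of the other $e$ edges, and the lowest common ancestors of pairs of these vertices. Then $|M|\le4e+1$, and $M$ is closed under taking lowest common ancestors. For each $u\in M$ other than the root, delete the top edge of the path from $u$ to its nearest proper ancestor in $M$. These paths are edge-disjoint, so the spanning tree falls into $|M|$ pieces, each containing exactly one vertex of $M$. Every piece is an induced tree, and only its top vertex and its vertex in $M$ can have neighbors outside it. Take the largest piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $T$ be given by Lemma \ref{piece}, and let it have $t$ vertices. Let $n$ have $d$ binary digits, and put $L=\max\{0,d-r-3\}$. Since $4e+1<2^{r+2}$, we have $t\ge2^L$. Put $n'=2^L\lfloor n/2^L\rfloor$. Then $n'$ is even, $n-t\le n'\le n$, and $b(n')=b_{r+3}(n)$.

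By Kummer's theorem, $\mu\big(\binom{n'}{n'/2}\big)=b(n')$. Hence some non-zero term of
\[
\binom{n'}{n'/2}=\sum_q\binom{n-t}{q}\binom{n'-n+t}{n'/2-q}
\]
has $\mu\big(\binom{n-t}{q}\big)\le b(n')$. For this $q$ we have $n-t-n'/2\le q\le n'/2$, so $0\le n/2-q\le t$.

Let $u_1\dots u_l$ be a path in $T$ such that only $u_1$ and $u_l$ can have neighbors outside $T$. Deleting its edges splits $T$ into trees $T_1,\dots,T_l$, rooted at $u_1,\dots,u_l$. For a suitable $j$, color $T_i$ red for $i<j$ and blue for $i>j$, and color $T_j$ by Lemma \ref{branches}, so that $T$ has exactly $n/2-q$ red vertices. No branch of any $T_i$ is balanced.

There are $\binom{n-t}{q}$ balanced colorings of $G$ that extend this coloring of $T$. The adversary applies Lemma \ref{count} to them. When the algorithm stops, all components are balanced. If $c$ of them are disjoint from $T$, then exactly $2^c$ of these colorings are consistent. Thus $c\le b(n')$.

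It remains to count the components that meet $T$. A branch of $T_i$ is attached to the rest of $G$ by a single edge. If this edge had not been queried, the branch would be a union of components, and so it would be balanced. Hence each $T_i$ lies within one component. A component that meets $T$ and avoids $u_1$ and $u_l$ is therefore a union of consecutive trees $T_i$. It is not monochromatic, so it contains $T_j$. Thus at most three components meet $T$, and the total number of components is at most $b_{r+3}(n)+3\le b_r(n)+6$.
\end{proof}

\subsection{Recognizing optimal graphs}

\begin{proof}[Proof of Theorem \ref{np}]
We reduce from 3-dimensional matching, which is NP-complete \cite{K}. We are given disjoint non-empty sets $X,Y,Z$ of equal size and a set of triples in $X\times Y\times Z$. The question is whether some of the triples partition $X\cup Y\cup Z$.

Our graph has \emph{single} vertices and \emph{double} vertices, and each double vertex has a leaf of its own attached to it. Consider the following gadget. The elements of $X\cup Y$ are single vertices, and those of $Z$ are double vertices. For each triple $\tau=(x,y,z)$, add single vertices $p_\tau,q_\tau$, a double vertex $d_\tau$, the path $xq_\tau p_\tau y$, and the edges $zp_\tau$ and $d_\tau q_\tau$. The double vertices of the gadget are its \emph{clients}. A \emph{service} is a matching on the single vertices, together with an assignment to each client of a different matching edge that contains a neighbor of that client.

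A service exists if and only if the instance has a solution. Indeed, given a solution, take the edges $xq_\tau$ and $p_\tau y$ for its triples, and $q_\tau p_\tau$ for the other triples. This matching is perfect, and its edges are assigned bijectively to the clients. Conversely, suppose that in a service $z$ is assigned an edge containing $p_\tau$. Since $d_\tau$ needs a different edge containing $q_\tau$, both $xq_\tau$ and $p_\tau y$ are in the matching. The triples obtained in this way are disjoint, and they cover $Z$.

The graph $G$ consists of twelve copies of the gadget and a clique $K$ of double vertices. Every vertex of $K$ is joined to all single vertices. Five vertices of $K$, the \emph{spares}, are also joined to all clients. If there are $\nu$ clients, we take the least $|K|\ge2\nu+10$ for which the total number of vertices has the form $n=2^k+6$. This is possible since the number of single vertices is even. Note that $b(n)=3$.

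\medskip\noindent\textit{Suppose that there is a solution.}
We show how to stop with at least three components. First compare each double vertex with its leaf, and query the edges of the perfect matching above in every copy. Then compare each client with its matching edge. If one of these two components is balanced, compare the other with an unbalanced spare instead. Then pair up the remaining components of weight $2$, which all meet $K$, leaving at most one.

If a second balanced component appears at any time during this, we interrupt the process. The two balanced components contain at most four vertices of $K$, so they miss a spare, and the rest of the graph is connected. We merge it and stop with three components.

Otherwise, at most $\nu$ of the components of weight $4$ avoid $K$, and each of these contains a single vertex. At least $\nu$ of them meet $K$. Compare each component of the first kind with a different one of the second kind. Now all unbalanced components meet $K$, so we can keep comparing equal ones until their weights are distinct. Each component is balanced or monochromatic, and its size is a power of two. So we can stop, and there are at least $b(n)=3$ components.

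\medskip\noindent\textit{Suppose that there is no solution.}
The adversary reveals that each leaf has the color of its neighbor, and we regard the two as one component of weight $2$ from the start. This does not affect the final count. Indeed, a balanced coloring will stay consistent, so no leaf can be alone at the end.

Call a component \emph{small} if its weight is $1$ or $2$, and \emph{large} if its weight is a positive multiple of $4$. A query is \emph{uneven} if it joins a small component to an unbalanced component of a different weight. Until the first uneven query, the adversary plays as follows. For two components of weight $1$ he adds, unless they are the last two, in which case he subtracts. This creates the only balanced component, and a query involving it changes no other weight. For two components of weight $2$ he adds. For two large components he answers so as to preserve \eqref{inv} below, and the result is again large.

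During this phase at least five clients are \emph{untouched}, meaning that they have been compared with nothing but their leaves. To see this, consider what a client is first merged with. It is either a component consisting of two single vertices, or a spare, or the balanced component, or a component of weight $2$ that has absorbed the balanced one. The last three possibilities account for at most $5+1+1$ clients. Since no service exists, the first possibility misses a client in each of the twelve copies.

Let $\uu$ list the weights of the large components. Let $\sigma$ be the total weight of the small ones, increased by $2$ once the last two components of weight $1$ have been subtracted. Then $\sigma\ge10$ and $\sigma\equiv2\pmod4$. Writing $a^{[j]}$ for $j$ copies of $a$, the adversary maintains
\begin{equation}\label{inv}
\Lambda(1^{[\sigma-6]},\uu)=1 .
\end{equation}
This holds initially because $\frac12\binom{2^k}{2^{k-1}}$ is odd. By Lemma \ref{parity}(i) it is preserved when small components are merged. For two large components some answer preserves it, and adding does so if their weights are equal.

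The algorithm cannot stop during this phase. Indeed, set aside two untouched clients, and also two components of weight $1$ or the balanced component, if present. By \eqref{inv} and Lemma \ref{parity}(i), the remaining weights have $\Lambda=1$. So a balanced coloring is consistent, while some components are unbalanced.

Thus an uneven query is asked. There are three cases, and in each we describe a vector $\uw$ of weights. In the last two cases we write $\uu=(a,\uu')$, where $a$ is the weight of the large component in the query. We use Lemma \ref{parity}(i) freely to regroup small weights.

\emph{Case 1.} The weights are $1$ and $2$. The adversary subtracts. Let $\uw$ list all components except two untouched clients. Then $\Lambda(\uw)=\Lambda(1^{[\sigma-6]},\uu)=1$.

\emph{Case 2.} The weights are $1$ and $a$. The adversary adds. Again let $\uw$ list all components except two untouched clients. By \eqref{inv} and Lemma \ref{parity}(ii) with $c=1$,
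\[
\Lambda(\uw)=\Lambda(a+1,\,1,\,2^{[(\sigma-6)/2]},\,\uu')=1 .
\]

\emph{Case 3.} The weights are $2$ and $a$. The adversary adds. Let $\uw$ list all components except two of weight $1$ or the balanced one, if present. By \eqref{inv} and Lemma \ref{parity}(ii) with $c=2$,
\[
\Lambda(\uw)=\Lambda(a+2,\,2,\,4^{[(\sigma-6)/4]},\,\uu')=1 .
\]

In every case Lemma \ref{two} applies. The algorithm stops with at most two components, even if all pairs may be compared from now on. Hence $m(G)\ge n-2>n-b(n)$.
\end{proof}

\section{Questions}

We close with the problems that our results leave open.

\begin{itemize}
\item Does Theorem \ref{lower} hold for odd $n$, perhaps with a larger constant? For trees this is proved in \cite{D}. We have not addressed the conjecture made there that $m(T)\ge n-3$.

\item The recursion used for $m(\uw)$ also computes $m(G)$ in polynomial space. Is computing $m(G)$ PSPACE-complete?

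\item What is the complexity of computing $m(\uw)$ when the weights are written in unary?

\item What is the least $c$ such that $m(G)=n-b(n)$ can always be attained with $(c+o(1))n$ edges? We have shown that $1+1/256\le c\le34$. Can the graphs have bounded degree?
\end{itemize}

\end{document}
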